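\documentclass[10pt, reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\av}[1]{\langle#1\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Blowup with irregular dispersion]{Blowup for the nonlinear Schr\"odinger equation with arbitrarily irregular dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irregular modulation of the dispersion prevents blowup for the mass-critical nonlinear Schr\"odinger equation, and scaling suggests that enough irregularity should prevent it for any power $|u|^{2\sigma}u$. We show that this is false. For every $\sigma>\frac4d$ that is not energy-supercritical, we construct a continuous modulation with $C^\infty$ local time for which an open set of solutions of any given mass blows up in finite time. In dimensions two and three the blowup survives the addition of any H\"older path, and in particular of fractional Brownian motion with any Hurst index. The power $\frac4d$ cannot be lowered.
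\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger equation with \emph{modulated dispersion},
\begin{equation}\label{nls}
i\partial_t u+\dot w(t)\Delta u+|u|^{2\sigma}u=0,\quad (t,x)\in[0,T]\times\R^d.
\end{equation}
The modulation $w$ is a continuous real-valued function. It need not be differentiable, since \eqref{nls} is understood through the Duhamel formula for the propagator $e^{i(w(t)-w(t'))\Delta}$. Periodic $\dot w$ describes dispersion-managed optical fibers, and Brownian $w$ gives the equation with white noise dispersion.

Murphy and Van Hoose \cite{MV} obtained global Strichartz estimates for periodic $\dot w$ with nonzero mean. They take $a=w(t)$ as the time variable and count how often each value of $a$ is attained. For piecewise constant $\dot w$ they also proved blowup for the $3d$ cubic equation, by rescaling a virial argument until it fits inside one focusing step; see \cite{ASS} for the mass-critical case.

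An irregular modulation has no focusing step, and it can in fact suppress blowup. For Brownian $w$, de Bouard and Debussche \cite{dBD} proved global well-posedness when $\sigma<\frac2d$, and Debussche and Tsutsumi \cite{DT} did so for the $1d$ quintic equation with data of any size. Chouk and Gubinelli \cite{CG} and Robert \cite{R1} showed that this effect at the mass-critical power is deterministic and depends only on the regularity of the occupation measure of $w$. Related results appear in \cite{DR, St}.

It is natural to ask how far the effect extends. If $w$ is self-similar of index $H$, then the scaling $u\mapsto\mu^{\frac1{H\sigma}}u(\mu^{\frac2H}t,\mu x)$ makes $\sigma=\frac2{Hd}$ the mass-critical power. For Brownian motion this is $\frac4d$, which Belaouar, de Bouard, and Debussche \cite{BBD} conjectured to be the threshold for blowup on the basis of numerics. The predicted threshold tends to infinity as $H\to0$. Moreover, for the periodic KdV equation and other strongly non-resonant models, enough irregularity is known to give an arbitrarily large gain in well-posedness \cite{CGLLO, R2}. This leads to the following question:
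\begin{center}
\emph{Given $\sigma$, does every sufficiently irregular modulation prevent blowup for \eqref{nls}?}
\end{center}
We are not aware of any earlier example of blowup with an irregular modulation.

We answer the question in the negative for $\sigma>\frac4d$. We work with \emph{infinitely irregular} paths (Definition~\ref{def:irr}), which are the paths that are $(\rho,\gamma)$-irregular in the sense of Catellier and Gubinelli \cite{CaG} for all $\rho<\infty$ and $\gamma<1$. The results may be summarized as follows.

\begin{theorem*} Let $\sigma>\frac4d$ and $(d-2)\sigma\leq2$, so that $d\leq3$. There is an infinitely irregular $\phi\in C([0,T])$ with the following properties.
\begin{itemize}
\item[1.] For $w=\phi$ and any prescribed mass, an open set of solutions to \eqref{nls} blows up at time $T$, with
\[
\|\nabla u(t)\|_{L^2}\sim\bigl[(T-t)|\log(T-t)|^4\bigr]^{-\frac1{d\sigma-4}}.
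\]
See Theorem~\ref{T:blowup}.
\item[2.] If $d=2,3$, the same holds for $w=\phi+b$ with any H\"older continuous $b$. If $d=1$, it holds when the H\"older exponent exceeds $\frac1{\sigma-4}$. See Theorem~\ref{T:blowup} and Corollary~\ref{C:fbm}.
\item[3.] In the class of infinitely irregular modulations, neither the power $\frac4d$ nor the exponent $\frac1{d\sigma-4}$ can be lowered. See Theorem~\ref{T:lower}.
\end{itemize}
\end{theorem*}

The main results are the first two items; the third is a short complement. In the second item the noise may be Brownian or fractional Brownian motion, but the deterministic part $\phi$ is needed in our proof. In particular, we do not prove the conjecture of \cite{BBD} for Brownian motion alone. We also leave open the endpoint $\sigma=\frac4d$.

The proof starts from the change of variables in \cite{MV}. There, the density with which $w$ visits the level $a$ is a quantity to be bounded. Here we prescribe its shape and let its slope drive the virial identities. A concentrated pulse feels the nonlinearity only when $w(t)$ is near the level at which the pulse is in focus. Each visit pushes that level upward, at a mean speed proportional to $\|\nabla u\|_{L^2}^{d\sigma-4}$, and the pulse is compressed wherever the density is decreasing. When $d\sigma>4$, compression makes the pulse faster. It can then ride on the front slope of a moving density and collapse in finite time.

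Occupation densities were used for dispersion management in \cite{HL} and for rough modulations in \cite{R1}. On short time intervals our solutions follow an averaged equation of Gabitov--Turitsyn type \cite{GT}. The closest earlier blowup result is that of Choi, Hong, and Lee \cite{CHL}, who treated the autonomous $1d$ averaged equation with $\sigma>4$ by a virial argument in the spirit of \cite{Glassey}. Their density is the indicator function of an interval. Ours is smooth and time-dependent, and we control the solution by a Lyapunov functional instead. Its coercivity comes from applying a sharp Gagliardo--Nirenberg--Strichartz inequality to $e^{-i\mu|x|^2/4}u$ for all $\mu$, a device modeled on Banica's use of the sharp Gagliardo--Nirenberg inequality \cite{Banica}. We need no information about optimizers, not even their existence.

Section~\ref{S:irr} contains the linear estimates and the construction of $\phi$. Section~\ref{S:virial} contains the virial identities and the lower bound on the blowup rate. Blowup is proved in Section~\ref{S:blowup}.

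\subsection{Notation} Throughout the paper,
\begin{equation}\label{range}
1\leq d\leq3,\quad \sigma\geq1,\quad (d-2)\sigma\leq2,\qtq{and}\alpha:=\tfrac{d\sigma}2-1>0.
\end{equation}
Thus $\sigma>\frac4d$ if and only if $\alpha>1$. We write
\[
F(u)=|u|^{2\sigma}u,\quad f_a=e^{ia\Delta}f,\quad (f,g)=\operatorname{Re}\int f\bar g\,dx,\quad \W=\{f\in H^2:xf\in L^2\}.
\]
The mass of $f$ is $M=\|f\|_{L^2}^2$. Implicit constants in $\lesssim$, $\sim$, and $O(\cdot)$ may depend on $d$, $\sigma$, and $M$.

\section{Irregular modulations and Strichartz estimates}\label{S:irr}

In this section we define the class of modulations, record the linear estimates, and construct $\phi$.

\begin{definition}[Infinitely irregular]\label{def:irr} A continuous real-valued function $w$ on a compact interval $J$ is \emph{infinitely irregular} if for every $\rho>0$,
\[
\sup_{I\subset J}\,\biggl|\int_I e^{i\xi w(t)}\,dt\biggr|\lesssim_{w,\rho}|\xi|^{-\rho}\qtq{for}|\xi|\geq1,
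\]
where the supremum is over intervals.
\end{definition}

The integral above is also bounded by $|I|$. By Fourier inversion, $w$ therefore has a \emph{local time} $L_I\in C_c^\infty(\R)$ with
\begin{equation}\label{occ}
\int_I G(w(t))\,dt=\int_\R G(a)L_I(a)\,da\qtq{and}\|L_I\|_{C^n}\lesssim_{w,n,\eps}|I|^{1-\eps}
\end{equation}
for all $n$ and all $\eps\in(0,1)$. Conversely, uniform bounds for $L_I$ in every $C^n$ imply that $w$ is infinitely irregular. In particular, the property is preserved when $w$ is composed with a smooth diffeomorphism of $\R$.

For the free flow we use the estimate
\begin{equation}\label{str}
\|f_a\|_{L_a^qL_x^r(\R\times\R^d)}\lesssim\|f\|_{L^2}^{1-\theta}\|\nabla f\|_{L^2}^\theta,\qquad\theta=\tfrac d2-\tfrac dr-\tfrac2q.
\end{equation}
It holds for $2\leq q<\infty$, $2\leq r\leq\infty$, and $0<\theta<1$: apply the Strichartz estimates \cite{KT} and Bernstein's inequality to each Littlewood--Paley piece, and sum. It also holds for $(d,q,r,\theta)=(3,4,\infty,1)$; see \cite[Section~3]{CKSTT}. In particular, under \eqref{range}, functions of mass $M$ satisfy
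\begin{equation}\label{str2}
\int_\R\|f_a\|_{L^{2\sigma+2}}^{2\sigma+2}+\|f_a\|_{L^\infty}^{2\sigma}\,da\lesssim\|\nabla f\|_{L^2}^{2\alpha}.
\end{equation}
As in \cite{MV, R1}, the change of variables \eqref{occ} transfers \eqref{str} to the modulated flow:
\begin{equation}\label{str3}
\|e^{iw(t)\Delta}f\|_{L_t^{2\sigma}L_x^\infty(I\times\R^d)}^{2\sigma}\lesssim_{w,\eps}|I|^{1-\eps}\|f\|_{H^1}^{2\sigma}.
\end{equation}

The modulation $\phi$ is built from a periodic profile, which we obtain by superposing two-step dispersion maps.

\begin{lemma}\label{L:profile} There is a continuous one-periodic function $Z$, infinitely irregular on $[0,1]$, whose local time $\Psi\in C_c^\infty(\R)$ over one period satisfies
\begin{equation}\label{expzone}
\Psi(y)=c_0e^{-y}\qtq{for}|y|\leq2,
\end{equation}
for some $c_0>0$.
\end{lemma}

\begin{proof} Let $\Lambda(t)=\operatorname{dist}(t,\mathbb Z)$ and $\omega_j=2^{2^j}$, and set
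\[
Y_j(t)=\sum_{n\geq j}n^{-2}\Lambda(\omega_nt),\qquad A_j=\int_0^1e^{i\xi Y_j}\,dt.
\]
Since $Y_j$ has period $\omega_j^{-1}$, for Lipschitz $g$ and any interval $I\subset[0,1]$ we have
\[
\biggl|\int_Ig\,e^{i\xi Y_j}\,dt-A_j\int_Ig\,dt\biggr|\lesssim\omega_j^{-1}\bigl(\|g\|_{L^\infty}+\|g'\|_{L^\infty}\bigr).
\]
We apply this with $g=e^{i\xi(Y_1-Y_j)}$, and then, with $j+1$ in place of $j$, with $g=e^{i\xi j^{-2}\Lambda(\omega_jt)}$. The local time of $\Lambda$ over a period is $2\cdot1_{[0,1/2]}$, so for $|\xi|\geq1$ and $j\geq2$ we get
\[
\biggl|\int_Ie^{i\xi Y_1}\,dt\biggr|\leq|A_j|+\frac{C|\xi|}{\omega_{j-1}}\qtq{and}|A_j|\leq\frac{4j^2}{|\xi|}|A_{j+1}|+\frac{C|\xi|}{\omega_j}.
\]
For large $|\xi|$, take $j=\lceil|\xi|^{1/4}\rceil$ and iterate the second inequality $\lceil2\rho\rceil$ times. Each step gains a factor $O(|\xi|^{-1/2})$, so $Y_1$ is infinitely irregular.

Let $L$ be the local time of $Y_1$ over $[0,1]$, and choose $x_0$ with $L(x_0)>0$. For small $c_0>0$, the problem $L(\chi)\chi'=c_0e^{-y}$, $\chi(0)=x_0$, has a smooth solution on $[-3,3]$, and $\chi'>0$. Extend $\chi|_{[-2,2]}$ to a diffeomorphism of $\R$ and set $Z=\chi^{-1}\circ Y_1$. Then $\Psi=L(\chi)\chi'$, which satisfies \eqref{expzone}.
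\end{proof}

Now suppose that $\alpha>1$. For $\tau\geq1$ we define
\begin{equation}\label{params}
\lambda=\tau^{-2},\quad m=-\alpha\tau^{-1},\quad h=\lambda^2e^{-(\alpha-1)\tau},\quad\Theta=\exp\exp(e^{3\tau}).
\end{equation}
We set $T=\int_1^\infty h\,d\tau<\frac13$ and identify $\tau\in[1,\infty)$ with $t\in[0,T)$ by
\begin{equation}\label{clock}
T-t=\int_\tau^\infty h\sim\tau^{-4}e^{-(\alpha-1)\tau}.
\end{equation}
The modulation is
\begin{equation}\label{phi}
\phi(t)=m(\tau)+\lambda(\tau)Z(\Theta(\tau)),\qquad\phi(T)=0.
\end{equation}
It oscillates very quickly in a window of width $O(\lambda)$ around the slowly rising level $m$. We will use the elementary bounds
\begin{equation}\label{Theta}
\Theta'\geq\Theta\qtq{and}0\leq\Theta''/\Theta'\lesssim(\log\Theta)^2.
\end{equation}

\begin{lemma}\label{L:phi} The function $\phi$ is continuous and infinitely irregular on $[0,T]$.
\end{lemma}

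\begin{proof} Continuity holds because $m,\lambda\to0$. Fix $\rho$ and let $|\xi|$ be large. By \eqref{clock}, the times with $\tau\geq|\xi|^{1/4}$ contribute $O(|\xi|^{-\rho})$ to $\int_Ie^{i\xi\phi}\,dt$.

At the remaining times, $\lambda|\xi|\geq|\xi|^{1/2}$. We use the variable $\vartheta=\Theta(\tau)$, so that $dt=p\,d\vartheta$ with $p=h/\Theta'$. By \eqref{Theta}, the functions $m$, $\lambda$, and $\log p$ have bounded $\vartheta$-derivatives. Cut the range of $\vartheta$ into intervals of length $\delta=|\xi|^{-\rho-1}$ (the last may be shorter), and freeze $m$, $\lambda$, and $p$ at each left endpoint $\vartheta_n$. By Lemma~\ref{L:profile} with decay exponent $4\rho+2$, the $n$th interval contributes
\[
O\bigl(p(\vartheta_n)\bigl[|\xi|^{-2\rho-1}+|\xi|\delta^2\bigr]\bigr)=O\bigl(p(\vartheta_n)\,\delta\,|\xi|^{-\rho}\bigr).
\]
The result follows, since $\sum_np(\vartheta_n)\delta\lesssim\int p\,d\vartheta=T$.
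\end{proof}

\section{Virial identities}\label{S:virial}

In this section we derive the identities that govern the concentration of solutions. Put $v(t)=e^{-iw(t)\Delta}u(t)$. Then \eqref{nls} means
\begin{equation}\label{ode}
\partial_tv=ie^{-iw(t)\Delta}F(v_{w(t)}).
\end{equation}
Under \eqref{range}, $F$ is locally Lipschitz on $\W$ and $e^{ia\Delta}$ is a strongly continuous group on $\W$. Hence, for \emph{any} continuous $w$, equation \eqref{ode} has a unique maximal $C^1$ solution with given data in $\W$. The mass is conserved. Since
\begin{equation}\label{tame}
\|F(u)\|_{H^n}\lesssim\|u\|_{L^\infty}^{2\sigma}\|u\|_{H^n}\quad(n=1,2)\qtq{and}\|xF(u)\|_{L^2}\leq\|u\|_{L^\infty}^{2\sigma}\|xu\|_{L^2},
\end{equation}
the solution continues as long as $\int\|u\|_{L^\infty}^{2\sigma}\,dt$ is finite, and in particular as long as it is bounded in $H^2$.

To a nonzero $v\in\W$ we associate
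\[
K=\|\nabla v\|_{L^2}^2,\qquad P(a)=\tfrac1{\sigma+1}\|v_a\|_{L^{2\sigma+2}}^{2\sigma+2},\qquad\HH=\int_\R P(a)\,da.
\]
Note that
\begin{equation}\label{Pprime}
P'(a)=2(F(v_a),i\Delta v_a)=-2(\nabla F(v_a),i\nabla v_a).
\end{equation}
The variance $V(a)=\|xv_a\|_{L^2}^2$ is positive and satisfies
\[
V'(a)=4\operatorname{Im}\int\bar v_a\,x\cdot\nabla v_a\,dx\qtq{and}V''(a)=8K.
\]
We may therefore define the \emph{focus} $z\in\R$ and the \emph{focal depth} $s>0$ by
\begin{equation}\label{focus}
V(a)=4K\bigl[(a-z)^2+s^2\bigr].
\end{equation}

\begin{lemma}\label{L:virial} Along a nonzero solution to \eqref{ode}, with $P$ and $P'$ evaluated at $w=w(t)$,
\begin{align*}
\tfrac{d}{dt}K&=P',\\
K\tfrac{d}{dt}z&=(\alpha+1)P+(w-z)P',\\
\tfrac{d}{dt}(Ks^2)&=2(\alpha+1)(w-z)P+(w-z)^2P'.
\end{align*}
\end{lemma}

\begin{proof} At a given time, consider $v_a$ with $a$ frozen at the value $w(t)$. Its time derivative is $iF(u)$. Hence $\frac{d}{dt}K=2(\nabla u,i\nabla F(u))=P'$, while $(\partial_tV)(w)=0$ and
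\[
(\partial_tV')(w)=4\int|u|^2\,x\cdot\nabla|u|^{2\sigma}\,dx=-4d\sigma P.
\]
As $V$ is quadratic in $a$, this gives
\[
\tfrac14\partial_tV(a)=-2(\alpha+1)(a-w)P+(a-w)^2P'\qtq{for all}a\in\R.
\]
Now differentiate \eqref{focus} in time and compare the powers of $a-z$.
\end{proof}

Fix the mass $M>0$. By \eqref{str2}, the sharp constant
\[
C_*=\sup\bigl\{\HH/K^\alpha:v\in H^1,\ \|v\|_{L^2}^2=M\bigr\}
\]
is finite. We define the \emph{deficit} of $v$, and averages with respect to $P$, by
\[
\D=\log\frac{C_*K^\alpha}{\HH}\geq0\qtq{and}\av{G}=\frac1\HH\int_\R G(a)P(a)\,da.
\]
When $\alpha>1$ we put $\kappa=\min\{3,2\alpha\}>2$. Taylor's formula then gives
\begin{equation}\label{taylor}
|1+y|^{2\alpha}\geq1+2\alpha y+\alpha(2\alpha-1)y^2-C|y|^\kappa\qtq{for all}y\in\R.
\end{equation}

The next lemma shows that if the deficit is small, then $P$ is concentrated strictly more tightly than the focal depth. The strict gain is essential below.

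\begin{lemma}\label{L:lens} Let $v\in\W$ have mass $M$. Then
\begin{equation}\label{lens}
\av{|1+\mu(a-z)|^{2\alpha}}\leq e^{\D}(1+\mu^2s^2)^\alpha\qtq{for all}\mu\in\R,
\end{equation}
and $\av{|a-z|^{2\alpha}}\leq e^\D s^{2\alpha}$. If $\alpha>1$ and $\D$ is sufficiently small depending on $\alpha$, then
\begin{equation}\label{gain}
\av{(a-z)^2}\leq\tfrac1\alpha s^2.
\end{equation}
\end{lemma}

\begin{proof} Replacing $v$ by $v_z$, we may assume that $z=0$. Let $\tilde v=e^{-i\mu|x|^2/4}v$. This function has mass $M$, and since $V'(0)=0$,
\[
\|\nabla\tilde v\|_{L^2}^2=K+\tfrac14\mu^2V(0)=K(1+\mu^2s^2).
\]
By the explicit formula for $e^{ia\Delta}$, the quantity $|a|^{d\sigma}P(a)$ depends only on the function $e^{i|x|^2/4a}v$. Thus, if $\tilde P$ corresponds to $\tilde v$ and $\frac1{\tilde a}=\frac1a+\mu$, then
\[
\tilde P(\tilde a)=|1+\mu a|^{d\sigma}P(a)\qtq{and}d\tilde a=(1+\mu a)^{-2}\,da.
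\]
The definition of $C_*$, applied to $\tilde v$, now gives \eqref{lens}. The second bound follows by letting $\mu\to\infty$.

For \eqref{gain}, assume that $e^\D\leq2$ and set $Y=a/s$, so that $\av{|Y|^\kappa}\leq2$. Average \eqref{lens} over the two values $\mu=\pm\eps/s$, where $0<\eps<1$. Using \eqref{taylor}, we obtain
\[
1+\alpha(2\alpha-1)\eps^2\av{Y^2}-C\eps^\kappa\leq1+\alpha\eps^2+C\eps^4+C\D.
\]
Hence $\av{Y^2}\leq\frac1{2\alpha-1}+C(\eps^{\kappa-2}+\eps^{-2}\D)$. As $\frac1{2\alpha-1}<\frac1\alpha$, it remains to choose first $\eps$ and then $\D$ small.
\end{proof}

The first identity in Lemma~\ref{L:virial} already limits how blowup can occur.

\begin{theorem}[Lower bound on the rate]\label{T:lower} Assume \eqref{range}, and let $w$ be infinitely irregular on $[0,T]$. Suppose that a solution to \eqref{nls} in $\W$ exists on $[t_0,T_*)$ and cannot be continued to time $T_*\leq T$. Then $\sigma\geq\frac4d$, and for every $\eps>0$,
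\[
\|u(t)\|_{H^1}\gtrsim_{w,\eps}(T_*-t)^{-\frac1{d\sigma-4+\eps}}.
\]
\end{theorem}

\begin{proof} Constants in this proof may depend on $w$ and on $\eps\in(0,\frac12)$. Given $t_1<T_*$, set $N=1+\|u(t_1)\|_{H^1}^2$, $\delta=cN^{-4\sigma-2}$, and $\mu=\delta^{1-\eps}$, where $c$ is small. Let $I=[t_1,t_2]$, with $t_2<T_*$ and $|I|\leq\delta$, and put $u^0(t)=e^{iw(t)\Delta}v(t_1)$. By \eqref{str3}, Minkowski's inequality, \eqref{tame}, and a continuity argument, we have on $I$ that
\[
\|u-u^0\|_{L_t^\infty H_x^1}+\mu^{-\frac1{2\sigma}}\|u-u^0\|_{L_t^{2\sigma}L_x^\infty}\lesssim\|F(u)\|_{L_t^1H_x^1}\lesssim\mu N^{\sigma+\frac12}.
\]
Thus replacing $u$ by $u^0$ in \eqref{Pprime} changes $\int_IP'(w(t))\,dt$ by $O(\mu^2N^{2\sigma+1})=O(\mu)$. With $P$ now computed from $v(t_1)$, Lemma~\ref{L:virial}, \eqref{occ}, and \eqref{str2} give
\[
|K(t_2)-K(t_1)|\leq\biggl|\int L_I'P\,da\biggr|+C\mu\lesssim\mu N^\alpha\lesssim\delta N^{\alpha+\eps'},\qquad\eps'=(4\sigma+2)\eps.
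\]
The bounds above show that $u$ continues as long as $N$ stays bounded. They also show that it takes a time $\gtrsim N^{1-\alpha-\eps'}$ for $N$ to double. Therefore $N$ is unbounded and $T_*-t\gtrsim N(t)^{1-\alpha-\eps'}$. Since $\eps'$ is arbitrarily small, both claims follow.
\end{proof}

\section{Finite-time blowup}\label{S:blowup}

In this section we assume that $\alpha>1$ and take $w=\phi+b$, with $\phi$ as in \eqref{phi}. The perturbation $b:[0,T]\to\R$ is required to satisfy
\begin{equation}\label{b1}
|b(t)-b(t')|\leq B\bigl|\log|t-t'|\bigr|^{-4}\qtq{for}t\neq t'.
\end{equation}
Every H\"older function satisfies \eqref{b1} for some $B$. If $d=1$, we fix $\eta>\frac1{\sigma-4}$ and also require
\begin{equation}\label{b2}
|b(t)-b(T)|\leq B(T-t)^\eta.
\end{equation}
The choice $b=0$ is allowed in every dimension.

\begin{theorem}[Blowup]\label{T:blowup} Let $\sigma>\frac4d$ and $(d-2)\sigma\leq2$, and let $M,B>0$. For every $t_0<T$ sufficiently close to $T$, there is a nonempty open subset $\mathcal O$ of $\{f\in\W:\|f\|_{L^2}^2=M\}$ with the following property. If $u_0\in\mathcal O$ and $b$ satisfies \eqref{b1} (and \eqref{b2} when $d=1$), then the solution to \eqref{nls} with $w=\phi+b$ and $u(t_0)=u_0$ exists on $[t_0,T)$, and
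\begin{equation}\label{rate}
\|\nabla u(t)\|_{L^2}\sim\bigl[(T-t)|\log(T-t)|^4\bigr]^{-\frac1{d\sigma-4}}.
\end{equation}
\end{theorem}

The set $\mathcal O$ contains Schwartz functions and does not depend on $b$. Fractional Brownian motion with Hurst index $H$ is almost surely H\"older continuous of every order less than $H$. Taking $B$ large therefore gives the following.

\begin{corollary}\label{C:fbm} Let $\sigma$ be as in Theorem~\ref{T:blowup}, and let $W^H$ be a fractional Brownian motion with Hurst index $H\in(0,1)$. If $d=1$, assume that $H>\frac1{\sigma-4}$. Then \eqref{nls} with $w=\phi+W^H$ almost surely has solutions that blow up at time $T$. For every $\eps>0$, there are a deterministic initial time and deterministic Schwartz data for which blowup occurs with probability at least $1-\eps$.
\end{corollary}

We begin by passing to variables adapted to $\phi$. Adding a constant to $w$ does not change \eqref{nls}, so we assume that $b(T)=0$. We use $\tau$ as the time variable and let $\tau_0$ correspond to $t_0$. A prime on a function of time denotes $\frac{d}{d\tau}$, so that
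\[
t'=h,\qquad m'=\alpha\lambda,\qquad\lambda'=-\tfrac2\tau\lambda.
\]
We set
\[
y=\frac{a-m}\lambda,\quad\zeta=\frac{z-m}\lambda,\quad X=y-\zeta,\quad S=\frac{s^2}{\lambda^2},\quad E=\int\Psi(y)P(a)\,da.
\]
Inside $\av{\cdot}$, the functions $\Psi$ and $\Psi'$ are evaluated at $y$. Thus $E=\HH\av\Psi$.

We will show that $K\sim e^\tau$ and $E\sim e^{\alpha\tau}$. Define $k_*$ by $c_0C_*e^{(\alpha-1)k_*}=1$, and set
\[
k=\log K-\tau-k_*,\qquad\ell=\log E-\alpha\tau-k_*,\qquad g=\frac{h\HH}{\lambda^2K}.
\]
By \eqref{params},
\begin{equation}\label{g}
g=c_0^{-1}e^{(\alpha-1)k-\D}\qtq{and}g\av\Psi=e^{\ell-k}.
\end{equation}
The Lyapunov functional is
\begin{equation}\label{lyap}
\LL:=S+2\alpha(\alpha k-\ell-\zeta)=S+2\alpha\D-2\alpha\log\av{c_0^{-1}e^\zeta\Psi}.
\end{equation}

The proof is a bootstrap argument. In Lemmas~\ref{L:eqs} and~\ref{L:lyap} we assume that the solution exists on $[\tau_0,\tau_1]$ and satisfies there
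\begin{equation}\label{boot}
S\leq\delta_0,\quad\D\leq\delta_0,\quad|\zeta|\leq1,\quad|k|\leq1,\quad\|v\|_{H^2}\leq R(\tau):=\exp(e^{2\tau}).
\end{equation}
Here $\delta_0$ is a small constant. Implicit constants may depend on $Z$, but not on $\delta_0$, $\tau_0$, or $\tau_1$, and any dependence on $B$ is indicated. We write $o(1)$ for a quantity that tends to zero as $\tau_0\to\infty$, uniformly in $\tau_1$, in the solution, and in $b$ (for fixed $B$ and $\eta$).

Under \eqref{boot}, Lemma~\ref{L:lens} gives
\begin{equation}\label{moments}
\av{X^2}\leq\tfrac1\alpha S\qtq{and}\av{|X|^p}\lesssim S^{p/2}\quad(0\leq p\leq2\alpha).
\end{equation}
It follows that $\av\Psi\sim1$, $g\sim1$, and $E\sim K^\alpha\sim e^{\alpha\tau}$. By \eqref{expzone}, the compactly supported function $\Psi+\Psi'$ vanishes where $|X|\leq1$. Hence
\begin{equation}\label{tail}
\av{(1+|X|)|\Psi+\Psi'|}\lesssim S^\alpha.
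\end{equation}

The first step is to replace the fast oscillation by its occupation density.

\begin{lemma}[Averaging]\label{L:avg} Let $A\geq1$, and let $G$ be continuous on $[\tau_0,\tau_1]\times\operatorname{supp}\Psi$. Suppose that $|G(\tau,y)|\leq AR(\tau)^A$ and
\[
|G(\tau,y)-G(\tilde\tau,y)|\leq AR(\tau)^A\bigl|\log|\tau-\tilde\tau|\bigr|^{-\frac12}\qtq{for}0<|\tau-\tilde\tau|\leq\tfrac12.
\]
Then, with a rate that depends only on $A$,
\[
\int_{\tau_0}^{\tau_1}G\bigl(\tau,Z(\Theta(\tau))\bigr)\,d\tau=\int_{\tau_0}^{\tau_1}\!\!\int G(\tau,y)\Psi(y)\,dy\,d\tau+o(1).
\]
\end{lemma}

\begin{proof} Consider an interval $J=\Theta^{-1}([n,n+1])\subset[\tau_0,\tau_1]$ with $n$ an integer. By \eqref{Theta}, on $J$ we have $|J|\lesssim\Theta^{-1}$ and $d\tau=|J|\bigl(1+O(\Theta^{-1/2})\bigr)\,d\Theta$. Freeze the first argument of $G$ and apply the occupation formula for $Z$. This shows that the two integrals over $J$ differ by $O\bigl(A\int_JR^A(\log\Theta)^{-1/2}\,d\tau\bigr)$. The at most two incomplete periods contribute $O\bigl(A\sup_{\tau\geq\tau_0}R^A\Theta^{-1}\bigr)$. The total is $o(1)$, since $\log\Theta=\exp(e^{3\tau})$.
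\end{proof}

We write $U'\doteq f$ to mean that
\[
U(\tau)-U(\tau_0)=\int_{\tau_0}^\tau f+o(1)\qtq{uniformly for}\tau\in[\tau_0,\tau_1].
\]

\begin{lemma}[Averaged equations]\label{L:eqs} Under \eqref{boot},
\begin{align}
k'&\doteq-g\av{\Psi'}-1,\label{eqk}\\
\zeta'&\doteq g\av{\alpha\Psi-X\Psi'}-\alpha+\tfrac2\tau\zeta,\label{eqz}\\
S'&\doteq g\av{2\alpha X\Psi+(S-X^2)\Psi'}+\tfrac4\tau S,\label{eqS}\\
\ell'&\doteq-\tfrac2\tau\zeta+O\bigl(S^\alpha+\tau^{-1}S^{1/2}\bigr),\label{eql}
\end{align}
and
\begin{equation}\label{H2}
\log\|v(\tau)\|_{H^2}\leq\log\|v(\tau_0)\|_{H^2}+Ce^\tau+o(1).
\end{equation}
\end{lemma}

\begin{proof} We first write down the exact equations. By Lemma~\ref{L:virial}, with $P$, $P'$, and $X$ evaluated at $a=w$,
\begin{equation}\label{exact}
\begin{aligned}
k'&=\tfrac hKP'-1,\\
\zeta'&=\tfrac hK\bigl[(\alpha+1)\lambda^{-1}P+XP'\bigr]-\alpha+\tfrac2\tau\zeta,\\
S'&=\tfrac hK\bigl[2(\alpha+1)\lambda^{-1}XP+(X^2-S)P'\bigr]+\tfrac4\tau S.
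\end{aligned}
\end{equation}
Introduce the antisymmetric kernel
\[
\Omega(a,\tilde a)=2\bigl(e^{-ia\Delta}F(v_a),\,ie^{-i\tilde a\Delta}F(v_{\tilde a})\bigr),
\]
so that $\partial_tP(a)=\Omega(a,w)$. Since $\partial_\tau y=\frac2\tau y-\alpha$, we have
\begin{equation}\label{exactl}
\ell'=\frac hE\int\Psi(y)\Omega(a,w)\,da+\frac{\av{(\frac2\tau y-\alpha)\Psi'}}{\av\Psi}-\alpha.
\end{equation}
Finally, \eqref{tame} gives
\begin{equation}\label{exactH}
(\log\|v\|_{H^2})'\leq Ch\|v_w\|_{L^\infty}^{2\sigma}.
\end{equation}

We next check that Lemma~\ref{L:avg} applies. Each term above that involves $w=m+\lambda Z(\Theta)+b$ has the form $G(\tau,Z(\Theta))$. By \eqref{boot}, \eqref{ode}, and the exact equations, the function $v$ (with values in $H^2$) and the scalars $K^{\pm1}$, $E^{\pm1}$, $\zeta$, $S$ are bounded, together with their $\tau$-derivatives, by a fixed power of $R(\tau)$. The quantities $P(a)$, $P'(a)$, $\|v_a\|_{L^\infty}^{2\sigma}$, and $F(v_a)\in L^2$ are locally Lipschitz functions of $v_a\in H^{7/4}\subset H^1\cap L^\infty$, with polynomial bounds; for $P'$ see \eqref{Pprime}. We also have
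\[
\|f_a-f_{\tilde a}\|_{H^{7/4}}\lesssim|a-\tilde a|^{1/8}\|f\|_{H^2}.
\]
Together with \eqref{b1}, these facts give the hypotheses of Lemma~\ref{L:avg}, with $A$ depending on $B$.

Set $\beta=b/\lambda$. By \eqref{b1} and \eqref{clock},
\begin{equation}\label{beta}
|\beta|\lesssim B\tau^{-2},\qtq{so that}\int_{\tau_0}^\infty|\beta|\,d\tau=o(1).
\end{equation}
Lemma~\ref{L:avg} replaces evaluation at $a=w$ by integration against $\lambda^{-1}\Psi(y-\beta)\,da$. We do this in \eqref{exact} and integrate by parts in $a$ to remove the derivative from $P$. The result is \eqref{eqk}--\eqref{eqS} with $\Psi(\cdot-\beta)$ in place of $\Psi$, and the shift can be dropped by \eqref{beta}. In \eqref{exactH}, the averaged right-hand side is $O(h\lambda^{-1}K^\alpha)=O(e^\tau)$ by \eqref{str2}. This proves \eqref{H2}.

It remains to treat \eqref{exactl}. Its last two terms add up to
\[
-\tfrac2\tau\zeta+\frac{\av{(\frac2\tau\zeta-\alpha)(\Psi+\Psi')+\frac2\tau X\Psi'}}{\av\Psi},
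\]
which has the form \eqref{eql} by \eqref{moments} and \eqref{tail}. By the antisymmetry of $\Omega$, the first term averages to
\[
\mathcal R=\frac h{2\lambda E}\iint\bigl[\Psi(y)\Psi(\tilde y-\beta)-\Psi(\tilde y)\Psi(y-\beta)\bigr]\Omega(a,\tilde a)\,da\,d\tilde a,
\]
where $\tilde y=(\tilde a-m)/\lambda$. We must show that $\int|\mathcal R|\,d\tau=o(1)$. (If $b=0$, then $\mathcal R=0$.)

Let $(\nu,p)$ equal $(\frac12,1)$, $(1,1)$, or $(1,\frac65)$ for $d=1$, $2$, or $3$, respectively. The expression in square brackets vanishes when $\beta=0$ and when $y=\tilde y$, so it is $O(|\beta||y-\tilde y|^\nu)$. The dispersive estimate gives
\[
|\Omega(a,\tilde a)|\lesssim|a-\tilde a|^{-\nu}\|F(v_a)\|_{L^p}\|F(v_{\tilde a})\|_{L^p}.
\]
We apply \eqref{str} with $q=2\sigma+1$ and $r=pq$, for which $\theta=\frac{2\alpha-\nu}{2\sigma+1}\in(0,1)$, to get
\[
\int\|F(v_a)\|_{L^p}\,da\lesssim K^{\alpha-\nu/2}.
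\]
Consequently,
\[
|\mathcal R|\lesssim|\beta|\,h\,\lambda^{-1-\nu}K^{\alpha-\nu}\lesssim|\beta|e^{(1-\nu)\tau}.
\]
If $d=2,3$, we conclude by \eqref{beta}. If $d=1$, then \eqref{b2} gives $|\beta|\lesssim B\tau^2e^{-\eta(\alpha-1)\tau}$, and we conclude because $\eta(\alpha-1)=\frac12\eta(\sigma-4)>\frac12$.
\end{proof}

The second step is to show that $\LL$ is coercive and almost decreasing.

\begin{lemma}[Lyapunov functional]\label{L:lyap} If $\delta_0$ is sufficiently small, then there are $c,C>0$ such that under \eqref{boot},
\begin{equation}\label{coercive}
\LL\geq cS,\qquad|\LL-2\alpha\D|\leq CS^{1/2},
\end{equation}
and
\begin{equation}\label{decay}
\LL(\tau)+c\int_{\tau_0}^\tau S\leq\LL(\tau_0)+o(1).
\end{equation}
\end{lemma}

\begin{proof} The function $c_0^{-1}e^\zeta\Psi(\zeta+X)$ is bounded, and it equals $e^{-X}$ for $|X|\leq1$. By \eqref{moments}, its average is $1+O(S^{1/2})$. In view of \eqref{lyap}, this gives the second bound in \eqref{coercive}.

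For the first bound, we compare Taylor expansions using \eqref{taylor} and find that
\[
c_0^{-1}e^\zeta\Psi(\zeta+X)\leq\bigl|1-\tfrac X{2\alpha}\bigr|^{2\alpha}+\tfrac1{4\alpha}X^2+C|X|^\kappa\qtq{for all}X\in\R.
\]
By \eqref{lens} with $\mu=-\frac1{2\alpha\lambda}$ and by \eqref{moments},
\[
\av{c_0^{-1}e^\zeta\Psi}\leq e^\D\bigl[1+\tfrac1{4\alpha}S+\tfrac1{4\alpha^2}S+CS^{\kappa/2}\bigr].
\]
Inserting this in \eqref{lyap} yields $\LL\geq\frac12(1-\frac1\alpha)S-CS^{\kappa/2}$. This is at least $cS$ for small $\delta_0$, since $\alpha>1$ and $\kappa>2$.

For \eqref{decay}, we combine \eqref{eqk}--\eqref{eql} according to the first expression in \eqref{lyap}. The constants cancel, as do the terms $\frac2\tau\zeta$, and we are left with
\[
\LL'\doteq g\av{(S-X^2)\Psi'}+2\alpha g\av{(X-\alpha)(\Psi+\Psi')}+O\bigl(S^\alpha+\tau^{-1}S^{1/2}\bigr).
\]
The second term is $O(S^\alpha)$ by \eqref{tail}. In the first term we write $\Psi'(\zeta+X)=-c_0e^{-\zeta}+O(|X|^{\kappa-2})$. Then \eqref{moments} gives
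\[
\av{(S-X^2)\Psi'}\leq-c_0e^{-\zeta}\bigl(1-\tfrac1\alpha\bigr)S+CS^{\kappa/2}.
\]
For small $\delta_0$, Young's inequality now bounds the whole right-hand side of the equation for $\LL'$ by $-cS+C\tau^{-2}$. Integrating proves \eqref{decay}.
\end{proof}

We can now close the bootstrap.

\begin{proof}[Proof of Theorem~\ref{T:blowup}] Fix $\delta_0$ as above. We will choose $\delta>0$ small depending on $\delta_0$, and then $\tau_0$ large depending on $\delta$, $B$, and $\eta$.

We first choose the data. Let $\mathcal O$ consist of the functions $e^{i\phi(t_0)\Delta}v_0$, where $v_0\in\W$ has mass $M$ and satisfies, at $\tau=\tau_0$,
\begin{equation}\label{data}
S<\delta^2,\quad\D<\delta,\quad|\zeta|<\delta,\quad|k|<\delta,\quad\|v_0\|_{H^2}<e^{2\tau_0}.
\end{equation}
These conditions are open. To see that they can be met, choose a Schwartz function $f$ of mass $M$ with deficit less than $\delta$. After applying the free flow, we may assume that its focus is $0$. Set
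\[
v_0=e^{-im(\tau_0)\Delta}\bigl[N^{d/2}f(N\,\cdot)\bigr],
\]
where $N$ is chosen so that $k=0$. Then $v_0$ has the same deficit as $f$, and $\zeta=0$. With constants depending on $f$, we have $N^2\sim e^{\tau_0}$, $S\lesssim\tau_0^4e^{-2\tau_0}$, and $\|v_0\|_{H^2}\lesssim e^{\tau_0}$. Thus \eqref{data} holds for large $\tau_0$.

Now let $u_0\in\mathcal O$. Then $v(t_0)=e^{-ib(t_0)\Delta}v_0$. The factor $e^{-ib(t_0)\Delta}$ shifts $\zeta$ by $\beta(\tau_0)=o(1)$ and does not change the other quantities in \eqref{data}. Hence \eqref{boot} holds strictly at $\tau_0$. By \eqref{coercive} and \eqref{lyap}, we also have $\LL(\tau_0)=O(\delta)$ and $\ell(\tau_0)=O(\delta)$. We take $\tau_0$ so large that $\tau_0^{-1}$ and all of the $o(1)$ terms are at most $\delta$.

Suppose that \eqref{boot} holds on $[\tau_0,\tau_1]$. We show that each of its bounds improves. By Lemma~\ref{L:lyap},
\begin{equation}\label{improve}
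0\leq\LL\lesssim\delta,\quad S\lesssim\delta,\quad\int_{\tau_0}^{\tau_1}S\lesssim\delta,\qtq{and}\D\lesssim\delta^{1/2}.
\end{equation}
By \eqref{H2}, we have $\log\|v\|_{H^2}\leq2\tau_0+Ce^\tau+1\leq\frac12e^{2\tau}$.

It remains to bound $k$ and $\zeta$. Set $r=\ell-k$. By \eqref{g} and \eqref{tail}, $-g\av{\Psi'}=e^r+O(S^\alpha)$. Therefore \eqref{eqk}, \eqref{eql}, \eqref{lyap}, and \eqref{improve} give
\begin{align}
r(\tau)&=\int_{\tau_0}^\tau\bigl(1-e^r-\tfrac2{\tilde\tau}\zeta\bigr)\,d\tilde\tau+O(\delta),\label{r}\\
\ell(\tau)&=-\int_{\tau_0}^\tau\tfrac2{\tilde\tau}\zeta\,d\tilde\tau+O(\delta),\label{l}\\
\zeta&=(\alpha-1)\ell-\alpha r+O(\delta).\label{z}
\end{align}
We use the following observation. Suppose that $f$ is continuous, that $|U(\tau)-\int_{\tau_0}^\tau f|\leq\eps$ for all $\tau$, and that $Uf\leq0$ wherever $|U|\geq\eps$. Then $|\int_{\tau_0}^\tau f|$ cannot increase past $2\eps$, so $|U|\leq3\eps$.

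This applies to \eqref{r} with $\eps=C\delta$, because $|\frac2\tau\zeta|\leq2\delta$. Hence $r=O(\delta)$. By \eqref{z} and the fact that $\alpha>1$, the functions $\zeta$ and $\ell$ have the same sign wherever $|\ell|\geq C\delta$. The observation thus applies to \eqref{l} as well, and $\ell=O(\delta)$. We conclude that $k=O(\delta)$ and $\zeta=O(\delta)$.

For small $\delta$, every inequality in \eqref{boot} has now been strictly improved. Since \eqref{boot} includes an $H^2$ bound, a continuity argument shows that the solution exists and satisfies \eqref{boot} for all $\tau\geq\tau_0$, that is, on $[t_0,T)$. In particular, $\|\nabla u\|_{L^2}^2=K\sim e^\tau$. By \eqref{clock},
\[
e^{-(\alpha-1)\tau}\sim(T-t)|\log(T-t)|^4.
\]
As $2(\alpha-1)=d\sigma-4$, this proves \eqref{rate}.
\end{proof}

\end{document}
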